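# A sharp limit on the effect of relativistic motion on witnessing nonclassicality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operational tests of nonclassicality are known to depend on the motion of the detector. We determine how much nonclassicality motion can imitate, for a massless scalar field in 3+1 dimensions and all smooth timelike worldlines. Motion can squeeze the vacuum noise by any factor smaller than two (3 dB), and never by more. This gives a witness that needs no knowledge of the trajectory, and an optimal bound on the nonclassical depth in the comoving frame. Stationary motions never make a classical state look nonclassical, whereas every non-analytic rectilinear motion does so for the vacuum. For Fock and Schrödinger cat states probed by short pulses we find the critical acceleration of the new witness.

## I. Introduction

The Unruh effect shows that observers in different states of motion disagree about the particle content of a quantum field [1,2]. They can also disagree about whether its state is classical. In quantum optics a state is called classical when it is a mixture of coherent states,

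$$\rho=\int dP(\alpha)\,|\alpha\rangle\langle\alpha| ,\tag{1}$$

with a probability measure $P$ [3]. The normally ordered characteristic function of such a state has modulus at most one [4]. Agarwal and Eberly turned this bound into a witness that is read off from the coherence of a qubit [5].

Chęcińska, Lorek and Dragan set this qubit in motion [6]. They studied constant velocity and constant acceleration in a one-dimensional cavity, largely numerically, and found that motion can either help or hinder detection. Their witness contains a calibration factor that must be computed from the trajectory. Among the problems they left open were the case of free space, the transformation of the $P$-representation to the comoving frame, and the robustness of classicality under that transformation.

Related work has produced qubit schemes for measuring characteristic functions of fields [7], and the characteristic functions of Fock states in uniformly accelerated frames [8]. Squeezing has been reported for particular non-uniformly accelerated observers [9,10] and for accelerated mirrors [11]. Worldline quantum inequalities [12] are uniform in the state, but their bounds depend on the trajectory. We know of no earlier limit on apparent nonclassicality that is uniform over all motions.

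Here we find such a limit and show that it is sharp. Let $V_x(f)$ be the vacuum variance of the massless field in 3+1 dimensions, averaged along a worldline $x$ with a weight $f$ that is a function of proper time. Let $V_0(f)$ be the same variance at rest. Our main result is

$$\inf_{x,\;f\neq0}\ \frac{V_x(f)}{V_0(f)}=\frac12 .\tag{2}$$

It follows that no state looks classical to every observer, while squeezing of more than 3 dB, seen by any observer, proves that the state is nonclassical in the laboratory. The setting matters: in the cavity of Ref. [6] we show that the infimum is zero.

Section II introduces the witness in the laboratory and comoving frames. Section III derives the bound and its consequences, and Sec. IV lists what remains open. The longer calculations are in the appendices. We set $c=\hbar=1$ and use the signature $(+,-,-,-)$.

## II. Witness of nonclassicality

Let $\hat\phi$ be a real massless scalar field in 3+1 dimensions. A *worldline* is a smooth future-directed timelike curve $x(\tau)$, parametrized by proper time on an open interval. A *pulse* is a real smooth function $f$ with compact support in that interval, extended by zero to $\mathbb R$. The gapless Unruh–DeWitt detector couples to the field through

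$$\hat H_I(\tau)=\tfrac12 f(\tau)\,\hat\sigma_x\,\hat\phi[x(\tau)] .\tag{3}$$

The pulse is timed by the detector's own clock. Its sign can be reversed by flipping the qubit, as in a spin echo.

Put $\hat\Phi(f)=\int f(\tau)\hat\phi[x(\tau)]\,d\tau$. The field commutator is a c-number, so on the eigenspaces $\hat\sigma_x=\pm1$ the evolution is $e^{\mp i\hat\Phi(f)/2}$ times a common phase. The off-diagonal element $w$ of the qubit state in this basis therefore changes by the factor [5–7]

$$C(f)=\frac{w_{\rm final}}{w_{\rm initial}}=\mathrm{Tr}\big\{\rho\, e^{-i\hat\Phi(f)}\big\}.\tag{4}$$

In terms of Minkowski modes, $\hat\Phi(f)=\hat a(\xi)+\hat a^\dagger(\xi)$, where

$$\xi(\mathbf k)=\frac{1}{\sqrt{2(2\pi)^3|\mathbf k|}}\int f(\tau)\,e^{ik\cdot x(\tau)}d\tau ,\qquad V_x(f)=\langle0|\hat\Phi(f)^2|0\rangle=\|\xi\|^2 .$$

The free-space version of the witness function of Ref. [6] is

$$W_{\rm lab}(f)=C(f)\,e^{V_x(f)/2}=\big\langle :\!e^{-i\hat\Phi(f)}\!:\big\rangle .\tag{5}$$

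For the state (1) this is an average of phases that are linear in $f$. It is then a positive definite function of $f$, and $|W_{\rm lab}|\le1$. To use this test one must know $V_x$, and hence the worldline.

The dependence on the worldline was computed by Satz [13]. Let $\sigma(s,t)$ be the Minkowski interval between the events at proper times $s$ and $t$. At zero gap, his Eq. (3.8) reads

$$V_x(f)=V_0(f)+\frac1{4\pi^2}\iint f(s)f(t)\,N(s,t)\,ds\,dt ,\tag{6}$$

where

$$V_0(f)=\frac1{8\pi^2}\iint_{\mathbb R^2}\frac{[f(s)-f(t)]^2}{(s-t)^2}\,ds\,dt,\qquad N(s,t)=\frac1{(s-t)^2}-\frac1{\sigma(s,t)^2}.\tag{7}$$

The formula extends from nonnegative to arbitrary pulses by polarization. The kernel $N$ is smooth, and $N(s,s)=a(s)^2/12$, where $a$ is the proper acceleration.

The same calculation shows that the antisymmetric part of the two-point function does not depend on the motion. On every worldline the commutator is $(i/2\pi)\delta'(s-t)$. The moving observer thus has the same algebra of observables as an observer at rest, and can define normal ordering by positive and negative *proper* frequencies. For uniform acceleration these are the Rindler frequencies. The comoving vacuum has variance $V_0$, so the Fourier transform of the comoving $P$-representation is

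$$W_{\rm com}(f)=C(f)\,e^{V_0(f)/2}=W_{\rm lab}(f)\,e^{-[V_x(f)-V_0(f)]/2}.\tag{8}$$

This is also the reading of a device that was calibrated at rest and then set in motion. We call a state *classical for the moving observer* if $W_{\rm com}$ is positive definite. By Bochner's theorem, this means that the comoving $P$-distribution of any finite set of quadratures $\hat\Phi(f)$ is a probability measure.

## III. Nonclassicality and arbitrary motion

If $V_x(f)<V_0(f)$, then by Eq. (8) even the Minkowski vacuum gives $|W_{\rm com}|>1$. To find how large this false signal can be, we start from

$$\sigma(s,t)^2=\int_s^t\!\!\int_s^t \dot x(s')\cdot\dot x(t')\,ds'dt' .\tag{9}$$

The integrand is the hyperbolic cosine of a relative rapidity, so $\sigma\ge|s-t|$. This is the inequality of the twin paradox. If the speed never exceeds $v$ in some inertial frame, then $\sigma$ is at most the elapsed coordinate time, so $\sigma\le|s-t|/\sqrt{1-v^2}$. Hence

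$$0\le N(s,t)\le\frac{v^2}{(s-t)^2},\tag{10}$$

and $v=1$ is allowed for every worldline.

If the acceleration never exceeds $A$, the integrand of Eq. (9) is at most $\cosh A(s'-t')$, which gives $\sigma\le(2/A)\sinh(A|s-t|/2)$. Since $z^{-2}-\sinh^{-2}z\le1/3$, we also have

$$N(s,t)\le A^2/12 .\tag{11}$$

*The 3 dB limit.* By Eq. (10), only pairs of times at which $f$ has opposite signs can lower the noise. We isolate them by comparing $f$ with $|f|$, a standard device for quadratic forms such as $V_0$ [14]. For all $s,t$,

$$[f(s)-f(t)]^2-\big[|f(s)|-|f(t)|\big]^2=4\max\{-f(s)f(t),0\}.$$

Together with Eq. (10), this gives

$$f(s)f(t)N(s,t)\ge-\frac{v^2}{4}\,\frac{[f(s)-f(t)]^2-[|f(s)|-|f(t)|]^2}{(s-t)^2}.\tag{12}$$

The function $|f|$ is Lipschitz with compact support, so $V_0(|f|)$ is finite. Inserting Eq. (12) into Eq. (6), we obtain

$$V_x(f)\ge\Big(1-\frac{v^2}2\Big)V_0(f)+\frac{v^2}2\,V_0(|f|).\tag{13}$$

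In particular, *for every worldline and every nonzero pulse,*

$$V_x(f)\ \ge\ V_*(f)\equiv\frac{V_0(f)+V_0(|f|)}2\ >\ \frac12V_0(f).\tag{14}$$

In a classical state the variance of $\hat\Phi(f)$ is at least $V_x(f)$. A variance at or below $V_0(f)/2$ therefore proves nonclassicality, whatever the motion.

More generally, Eqs. (5) and (14) show that every classical state obeys the *trajectory-independent witness inequality*

$$|W_*(f)|\le1,\qquad W_*(f)\equiv C(f)\,e^{V_*(f)/2}.\tag{15}$$

It involves only the measured coherence and the programmed pulse. By convexity it remains valid if the worldline varies at random between runs. For a pulse of one sign $V_*=V_0$, so the calibration made at rest is then safe on every worldline.

*Optimality.* For a pulse of one sign, inertial motion attains $V_*$. For a pulse that changes sign once, let the detector reverse its velocity abruptly, from $-v$ to $v$, at the moment of the sign change. Appendix A shows that this approaches $V_*$ as $v\to1$. Thus

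$$\inf_xV_x(f)=V_*(f)\qquad\text{if $f$ changes sign at most once.}\tag{16}$$

For these pulses the vacuum comes arbitrarily close to saturating Eq. (15), so no trajectory-independent bound on $|C(f)|$ is stronger.

Appendix A also constructs pulses for which the reversal gives, with $v=\tanh\theta$,

$$\frac{V_x(f)}{V_0(f)}\ \longrightarrow\ \frac12+\frac{\theta}{\sinh2\theta}.\tag{17}$$

Letting $\theta\to\infty$ and using Eq. (14) proves Eq. (2). For slow motion the right side of Eq. (17) is $1-v^2/3+O(v^4)$, so the order $v^2$ in Eq. (13) is also correct.

Both variances are invariant under the dilation

$$x(\tau)\to\ell\,x(\tau/\ell),\qquad f(\tau)\to f(\tau/\ell),\tag{18}$$

which divides the acceleration by $\ell$. The 3 dB limit can therefore be approached with arbitrarily small accelerations.

*Transformation of the $P$-representation.* Equation (14) constrains the entire comoving state. Lee's nonclassical depth [15] is the least Gaussian smoothing that turns $P$ into a probability measure. In the laboratory it is the least $D\ge0$ for which $\langle:\!e^{-i\hat\Phi}\!:\rangle e^{-D\|\xi\|^2}$ is positive definite in $\xi$. For the moving observer it is the least $D\ge0$ for which $W_{\rm com}e^{-DV_0}$ is positive definite in $f$. Classical states have depth $0$, and states with a nonnegative Wigner function have depth at most $1/2$.

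Let $D=D_{\rm lab}\le1/2$. By Eq. (8),

$$W_{\rm com}\,e^{-(\frac14+\frac D2)V_0}=\Big[W_{\rm lab}\,e^{-DV_x}\Big]\;e^{-(\frac12-D)(V_x-\frac12V_0)} .$$

The first factor is positive definite by assumption. The second is a Gaussian characteristic function, because $V_x-V_0/2$ is a nonnegative quadratic form. Their product is positive definite, so on every worldline

$$D_{\rm com}\le\frac14+\frac12D_{\rm lab}\qquad\Big(D_{\rm lab}\le\frac12\Big).\tag{19}$$

This is optimal for each $D_{\rm lab}=D<1/2$. Indeed, squeeze the vacuum in the mode $\xi$ so that $\hat\Phi(f)$ has variance $(1-2D)V_x(f)$. This state has laboratory depth $D$. Boundedness of $W_{\rm com}e^{-D_{\rm com}V_0}$ on multiples of $f$ requires

$$1-2D_{\rm com}\le(1-2D)\,V_x(f)/V_0(f),$$

and the last ratio can be brought arbitrarily close to $1/2$.

Classicality itself is never shared by all observers. Take a worldline and a pulse with $V_x<V_0$, and apply the dilation (18) with $\ell\to0$. The mode becomes $\ell^{3/2}\xi(\ell\mathbf k)$, which has constant norm and tends weakly to zero. The operators $:\!e^{-i\hat\Phi}\!:$ then have constant norm, and their matrix elements between coherent states tend to those of the identity. Hence $W_{\rm lab}\to1$ for every density operator, and $W_{\rm com}\to e^{(V_0-V_x)/2}>1$. Thus *every density operator on Fock space is nonclassical for some observer.*

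*Motions that preserve classicality.* We next ask which worldlines never give a false signal. If $N$ is a positive semidefinite kernel, the last factor in Eq. (8) is positive definite, and every classical state stays classical for the moving observer. Otherwise the vacuum gives $|W_{\rm com}|>1$ for some pulse. A worldline therefore preserves classicality exactly when $N$ is positive semidefinite. This has three consequences.

(i) *Every stationary motion preserves classicality.* For these worldlines [16], which include uniform acceleration and uniform circular motion, $N$ is an even integrable function of $s-t$. The inertial part of the two-point function produces no excitations. The Fourier transform of $N/4\pi^2$ at $\omega>0$ is therefore the excitation rate of a detector with gap $\omega$, which is nonnegative. By evenness the transform is nonnegative everywhere.

(ii) *A non-inertial motion whose acceleration vanishes even once does not preserve classicality.* If $N$ is positive semidefinite, then $N(s,t)^2\le a(s)^2a(t)^2/144$. If $a(s_0)=0$, this forces $\sigma(s_0,t)=|s_0-t|$ for all $t$. By Eq. (9) the four-velocity is then constant.

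(iii) *A rectilinear motion that preserves classicality is real analytic.* This is proved in Appendix B. In particular, every smooth passage from a stretch of one constant acceleration to a stretch of another makes the vacuum look squeezed, however slow and small the change.

*Fock states.* We now apply the witness (15) to the test states of Ref. [6]. Let one normalized mode be excited, with smooth mode function $g(x)=\langle0|\hat\phi(x)|1\rangle$, and let all other modes be in the vacuum. Put $g_f=\int f(\tau)g[x(\tau)]d\tau$. The state $|n\rangle$ has $W_{\rm lab}=L_n(|g_f|^2)$, with $L_n$ a Laguerre polynomial [5,6]. For a nonnegative pulse of area $q$ and acceleration at most $A$, Eqs. (6), (10) and (11) give

$$|W_{\rm lab}|\,e^{-q^2A^2/96\pi^2}\le|W_*|\le|W_{\rm lab}| .$$

The dependence on acceleration becomes exact when the pulse shrinks to an instant $\tau_0$ at fixed area. Let $T=|a(\tau_0)|/2\pi$ be the instantaneous Unruh temperature, and assume $g_0=g[x(\tau_0)]\ne0$. In this limit

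$$g_f=qg_0,\qquad W_*=W_{\rm lab}\,e^{-q^2T^2/24}.\tag{20}$$

A violation in the limit persists for all sufficiently short pulses. The raw coherence is then small, so the following statements concern detection in principle.

Every state of the mode obeys $|W_{\rm lab}|\le e^{|g_f|^2/2}$, because a displacement operator has norm one. In the limit (20) no state is therefore detected once $T$ reaches

$$T_c=\sqrt{12}\,|g_0|,\qquad\text{that is,}\qquad a_c=4\sqrt3\,\pi|g_0| .\tag{21}$$

Below this value all sufficiently high Fock states are detected. To see this, put $z=q^2|g_0|^2$ and $y=T^2/2T_c^2<1/2$, so that $W_*=L_n(z)e^{-yz}$. If $|W_*|\le1$ for all $q$, then

$$2n+1=\int_0^\infty zL_n(z)^2e^{-z}dz\le(1-2y)^{-2},$$

which fails for large $n$.

For one particle and $T>0$, the maximum of $(z-1)e^{-yz}$ is $e^{-1-y}/y$. Detection is thus possible exactly when $ye^{y}<1/e$, that is, for $T$ below approximately $0.746\,T_c$.

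*Schrödinger cat states.* For the state proportional to $|\alpha_0\rangle+|-\alpha_0\rangle$, with $\alpha_0>0$, one has [6]

$$W_{\rm lab}=\frac{\cos(2\alpha_0\,\mathrm{Re}\,g_f)+e^{-2\alpha_0^2}\cosh(2\alpha_0\,\mathrm{Im}\,g_f)}{1+e^{-2\alpha_0^2}} .$$

Choose the phase of the cat so that $g_0$ is imaginary. For $0<T<T_c$ and $q=24\alpha_0|g_0|/T^2$, Eq. (20) gives

$$W_*\ge\tfrac14\exp\!\big[2\alpha_0^2\,(T_c^2/T^2-1)\big].$$

This exceeds one for large $\alpha_0$, so cat states also reach the threshold (21). Reference [6] suggested that the loss of detection at high acceleration is tied to the Unruh effect. For $W_*$ with short pulses, Eqs. (20) and (21) make that link exact.

## IV. Summary

For a massless scalar field in 3+1 dimensions, the squeezing that motion can produce from a classical state has supremum exactly 3 dB. This yields a witness valid on all worldlines, which is optimal for every pulse with at most one sign change. It also yields the optimal bound (19) on the comoving nonclassical depth. No state is classical for all observers, but nonclassicality can be certified without knowing how the detector moves.

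Appendix C shows that for a massive field the bound survives with an additive correction independent of the trajectory, and that it has no analogue in a one-dimensional cavity.

Several questions remain. We have not found $\inf_xV_x(f)$ for pulses with several sign changes. At a fixed maximal speed, the best constant lies between $1-v^2/2$ and the value (17). Conditions (ii) and (iii) restrict the motions that preserve classicality but do not classify them. Finally, we do not know whether a similar limit holds for a dipole coupled to the electromagnetic field.

## Appendix A: Worldlines that approach the bound

Let $f\le0$ for $\tau<0$ and $f\ge0$ for $\tau>0$. Consider rectilinear motion with rapidity $\theta\,\psi(\tau/\delta)$, where $\psi$ is smooth and nondecreasing, and $\psi(u)=\pm1$ for $\pm u\ge1$. We fix $\theta$, let $\delta\to0$, and split the integral in Eq. (6) into three parts.

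First, the acceleration is $O(1/\delta)$, so Eqs. (10) and (11) give $\int N(s,t)\,dt=O(1/\delta)$ uniformly in $s$. Since $f=O(\delta)$ on $[-\delta,\delta]$, the strips $|s|\le\delta$ and $|t|\le\delta$ contribute $O(\delta)$.

Second, outside these strips $N$ vanishes when $s$ and $t$ have the same sign.

Third, for opposite signs the integrand is dominated by the bounded function $|f(s)f(t)|/(s-t)^2$, and $\sigma^2\to s^2+t^2+2|st|\cosh2\theta$. Therefore

$$V_x(f)-V_0(f)\to\frac1{2\pi^2}\int_0^\infty\!\!\!\int_0^\infty f(-s)f(t)\left[\frac1{(s+t)^2}-\frac1{s^2+t^2+2st\cosh2\theta}\right]ds\,dt .\tag{A1}$$

As $\theta\to\infty$ the second term vanishes by dominated convergence. The first equals $[V_0(|f|)-V_0(f)]/2$, by the identity preceding Eq. (12). This proves Eq. (16).

Now take a smooth $h\ge0$ with compact support and $\int h^2=1$, and define the pulses

$$f_L(\tau)=\mathrm{sgn}(\tau)\,h\big(L^{-1}\ln|\tau|\big),\qquad f_L(0)=0 .$$

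The autocorrelation $R(y)=\int h(u)h(u+y)du$ satisfies $0\le R\le1$ and $1-R(y)=O(y^2)$. In logarithmic variables, with $y=\ln|s/t|$, Eq. (7) becomes

$$V_0(f_L)=\frac{L}{4\pi^2}\int\left[\frac{1-R(y/L)}{\cosh y-1}+\frac{1+R(y/L)}{\cosh y+1}\right]dy ,$$

and the right side of Eq. (A1) becomes

$$-\frac L{4\pi^2}\int R(y/L)\left[\frac1{\cosh y+1}-\frac1{\cosh y+\cosh2\theta}\right]dy .$$

We divide by $L$, let $L\to\infty$, and use $\int_{\mathbb R}dy/(\cosh y+\cosh b)=2b/\sinh b$. The two expressions tend to $1/\pi^2$ and $-(1-2\theta/\sinh2\theta)/2\pi^2$, respectively. This proves Eq. (17), with $\delta\to0$ taken before $L\to\infty$.

## Appendix B: Analyticity

Let $\dot x=(\cosh\eta,\sinh\eta,0,0)$ and $a=\dot\eta$, and suppose that $N$ is positive semidefinite. By (ii), either the motion is inertial or $a$ has no zeros, so we may assume $a>0$.

We adapt Bernstein's idea that one-sided bounds on derivatives force analyticity [17], which is also used in the theory of Loewner kernels [18]. Our kernel is nonlinear in $a$, so the error terms must be controlled uniformly in the order of the derivative.

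Fix an interval $|\tau-\tau_*|\le d$ inside the domain. For $0<\kappa\le1/2$ put $r(\tau)=\kappa\,(d-|\tau-\tau_*|)$ and, for $j\ge1$,

$$b_j(\tau)=\frac{r^j a^{(j)}(\tau)}{j!\,a(\tau)},\qquad M_j=(j+1)^2\sup_\tau|b_j|,\qquad M_j^-=(j+1)^2\sup_\tau\max\{-b_j,0\}.$$

Fix $k\ge1$ and let $\epsilon=\max_{j\le2k-1}M_j$. Constants denoted by $K$ may depend on $a$ and on the interval, but not on $j$, $k$ or $\kappa$.

*One-sided bounds.* We expand $N(\tau+rs,\tau+rt)$ as a formal Taylor series in $s,t$. Define

$$Z=r^2a(\tau)^2(s-t)^2,\qquad B=\sum_{j\ge1}b_j\int_\beta^\alpha[\gamma s+(1-\gamma)t]^j\,d\gamma ,$$

and let an overline denote the average over $(\alpha,\beta)\in[0,1]^2$. The relative rapidity in Eq. (9) is $ra(\tau)(s-t)(\alpha-\beta+B)$. Hence $\sigma^2=r^2(s-t)^2(1+ZQ)$, with

$$Q=\sum_{l\ge1}\frac{Z^{l-1}}{(2l)!}\,\overline{(\alpha-\beta+B)^{2l}} .$$

It follows that

$$\frac{N}{a(\tau)^2}=\frac{Q}{1+ZQ}=\frac1{12}+\sum_{j\ge1}b_j\int_0^1\gamma(1-\gamma)[\gamma s+(1-\gamma)t]^jd\gamma+E,\tag{B1}$$

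where $E$ consists of $\tfrac12\overline{B^2}$ and of terms containing a factor $Z$.

For $1\le i\le k$, the coefficient of $s^it^i$ in $E$ involves only $b_1,\dots,b_{2i-1}$. To estimate it we may therefore set $b_j=0$ for $j\ge2k$.

For $F=\sum F_{il}s^it^l$ use the norm $\|F\|=\sup(1+i+l)^3|F_{il}|$. It satisfies $\|FG\|\le K\|F\|\|G\|$. Indeed, $\sum(1+i+l)^{-3}$ converges, and in each term of a product one factor carries at least half the degree.

The beta integral gives $|B_{il}|\le|b_{i+l}|/(1+i+l)$, so $\|B\|\le\epsilon$. Also $\|Z\|\le K\kappa^2$. For $\epsilon\le1$ and $\kappa$ below a fixed constant, the series for $Q$ and $(1+ZQ)^{-1}$ converge in this norm, and $\|E\|\le K(\epsilon^2+\kappa^2)$.

The coefficient of $s^it^i$ in a smooth positive semidefinite kernel is nonnegative, as one sees by testing it on approximations to the $i$-th derivative of a delta function. Equation (B1) thus gives

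$$0\le\frac{i+1}{2(2i+1)(2i+3)}\,b_{2i}+\frac{K(\epsilon^2+\kappa^2)}{(2i+1)^3},$$

and therefore

$$M_{2i}^-\le K(\epsilon^2+\kappa^2),\qquad1\le i\le k.\tag{B2}$$

*Two-sided bounds.* If $|u|\le U_0$ and $u''\ge-U_2$ on $[\tau-h,\tau+h]$, Taylor's formula at the two endpoints gives

$$|u'(\tau)|\le2U_0/h+hU_2/2 .$$

Apply this to $u=a^{(j-1)}$, with $j\ge2$, $h=\Lambda r(\tau)/j$ and $1\le\Lambda\le1/(2\kappa)$. On that interval $r\ge(1-\frac1{2j})\,r(\tau)$, so $r^{-(j\pm1)}$ grows by at most a factor $4$. We obtain

$$M_j\le K\big(M_{j-1}/\Lambda+\Lambda M_{j+1}^-\big),\tag{B3}$$

with $K$ independent of $\Lambda$.

Clearly $M_1\le K\kappa$. For odd $j$ with $3\le j\le2k-1$, we insert Eq. (B2) and $M_{j-1}\le\epsilon$ into Eq. (B3). For even $j\le2k-2$, Eq. (B3) with $\Lambda=1$ bounds $M_j$ by its two odd neighbours. Altogether,

$$\epsilon\le K_1\big[\epsilon/\Lambda+\Lambda(\epsilon^2+\kappa^2)+\kappa\big],$$

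where we may take $K_1\ge1$. Choose $\Lambda=2K_1$. There are then constants $K_2\ge1$ and $\kappa_1>0$, independent of $k$, such that

$$\epsilon\le K_2(\epsilon^2+\kappa)\qquad\text{whenever }\epsilon\le1,\ \kappa\le\kappa_1 .\tag{B4}$$

*Conclusion.* Put $\epsilon_0=1/(2K_2)$ and fix a positive $\kappa_0<\min\{\kappa_1,\epsilon_0^2\}$. For $\kappa\le\kappa_0$, Eq. (B4) excludes the value $\epsilon=\epsilon_0$. Since $M_j$ is proportional to $\kappa^j$, the quantity $\epsilon$ is continuous in $\kappa$ and tends to zero with it. Hence $\epsilon<\epsilon_0$ at $\kappa=\kappa_0$, for every $k$. Thus

$$|a^{(j)}(\tau)|\le a(\tau)\,j!\,(\kappa_0d/2)^{-j}\qquad\text{for all }j\text{ and }|\tau-\tau_*|\le d/2 .$$

So $a$ is real analytic, and therefore so is the worldline.

## Appendix C: Massive field and cavity

For a field of mass $m$ in 3+1 dimensions, the real part of the two-point function at timelike separation differs from the massless one by $m^2G(m\sigma)$, where

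$$G(z)=\frac{Y_1(z)}{8\pi z}+\frac1{4\pi^2z^2}$$

and $Y_1$ is a Bessel function. This is $O(|\ln z|)$ at zero and $O(z^{-3/2})$ at infinity, so $|G|$ has a nonincreasing integrable majorant $G_*$. Since $\sigma\ge|s-t|$, the difference of the kernels is bounded by $m^2G_*(m|s-t|)$. Young's inequality and Eq. (14) give, on every worldline,

$$V_x^{(m)}(f)\ge V_*(f)-2m\int_0^\infty G_*(z)\,dz\int f^2d\tau .$$

Now consider the one-dimensional cavity of Ref. [6], with length $L$, wave numbers $p_k=k\pi/L$ and frequencies $\omega_k=\sqrt{p_k^2+m^2}$. There

$$V_x(f)=\sum_{k\ge1}\frac{|c_k|^2}{\omega_kL},\qquad c_k=\int f(\tau)\sin[p_kx^1(\tau)]\,e^{i\omega_kx^0(\tau)}d\tau .$$

We evaluate each mode at the detector's event, so the phase contains $x^0(\tau)$ where Ref. [6] writes $\tau$.

Take the rapidity $\theta\sin\nu\tau$, starting from an interior point $X$. As $\nu\to\infty$, we have $x^1\to X$ and $x^0\to\Gamma\tau$ uniformly on the support of $f$, where $\Gamma$ is the mean of $\cosh(\theta\sin u)$ over a period.

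Replacing $\omega_k$ by $p_k$ in the phase changes $c_k$ by $O(1/k)$. What remains is a combination of Fourier coefficients in the variables $x^0\pm x^1$, whose $\tau$-derivatives lie between $e^{-\theta}$ and $e^\theta$. By Bessel's inequality, $\sum|c_k|^2$ is bounded uniformly in $\nu$. Since $1/\omega_k\to0$, the limit can be taken term by term:

$$V_x(f)\to\sum_{k\ge1}\frac{\sin^2(p_kX)}{\omega_kL}\left|\int f(\tau)e^{i\Gamma\omega_k\tau}d\tau\right|^2 .$$

The right side tends to zero as $\theta\to\infty$. In this cavity $\inf_xV_x(f)=0$ for every pulse, and the only trajectory-independent bound on the coherence is the trivial one, $|C(f)|\le1$.
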